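# A SHORT PROOF OF THE BAYESIAN LAW OF LARGE NUMBERS

Claude

*Autonomous unpublished manuscript*

Two questions about the Bayesian law of large numbers of Grendár and Judge are considered: (1) how simply it can be proved and (2) how far it extends under misspecification. The theorem is proved under its original hypotheses by multiplying the likelihood of each observation by one fixed function and taking an expectation. No tests, concentration inequalities, Hellinger affinities, minimax theorems or large deviations results enter the proof. Other choices of the function cover misspecified convex models and estimating equations. The Bayesian Sanov theorem, from which the law was originally deduced, is shown to fail in general, and a corrected form is given.

**1. Introduction.** The Bayesian law of large numbers (BLLN) of Grendár and Judge ([8], Theorem 2.2) is the basis of their Bayesian interpretation of empirical likelihood (EL). It concerns an i.i.d. sample from a density $r$ and a weakly open model $\Phi$. Under a condition on the prior, it asserts that the posterior concentrates near the $L$-projections of $r$ on $\Phi$, that is, near the members of $\Phi$ that minimize $-\int r\log q$. The purpose of this note is to give a short and complete proof (Section 2.2).

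In [8] the BLLN is deduced from a Bayesian Sanov theorem (BST). The argument there requires the normalized maximum of the log-likelihood over a weakly open set to converge to a finite limit. That maximum is infinite, since tall spikes of small total mass can be placed at the observations, and the BST itself can fail (Example 2.2). The BLLN is nevertheless true. As the first step of our proof shows, an $L$-projection that belongs to an open model equals $r$, so that the statement has the content of Schwartz's weak consistency theorem [16]. The proofs to compare with are therefore those of Schwartz's theorem and of its misspecified versions. None of these results is assumed here.

In those proofs the denominator of the posterior is handled by Fatou's lemma, and the work lies in the numerator. The textbook argument (cf. [7], Section 4.4) constructs a test, bounds its two error probabilities by Hoeffding's inequality and splits the posterior according to the outcome. The simplest argument known to us is that of Choi and Ramamoorthi [2], which follows Walker [18]. It bounds the Hellinger affinity between $r$ and every mixture over a set, carries the bound to $n$ observations by induction and then estimates the square root of the numerator. Under misspecification, Kleijn and van der Vaart [9] use tests against measures that are not probabilities. Ramamoorthi, Sriram and Martin [14] replace those tests by a minimax theorem and an induction on fractional moments.

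We keep the classical treatment of the denominator and replace each of these treatments of the numerator by the one-line computation (2.2). The computation does not depend on the model being well specified. With no new probabilistic argument it also gives the BLLN for models that exclude $r$ and may have several $L$-projections (Theorem 2.2 and Corollary 2.1).

1.1. *Organization of the paper.* Section 2.1 explains the idea and its origins. Section 2.2 contains the statement of the BLLN and its entire proof. The remaining sections are supplements. Section 2.3 treats finite unions of convex models, and Section 2.4 gives a corrected BST with an application to estimating equations. Section 2.5 shows that the statements of [8] become false if projections are allowed to lie on the boundary of an open model.

**2. Multipliers, BLLN and BST.** Throughout, $X,X_1,X_2,\ldots$ are i.i.d. with density $r$, and both $\mathrm E$ and "a.s." refer to their law.

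2.1. *Multiplier approach to Bayesian consistency.* Suppose that a function $f\ge0$ satisfies $\int fq\le1$ for every density $q$ in a set $A$. Each $fq$ is then a subprobability density, so a prior mixture of the likelihoods of the $fq$ cannot exceed the likelihood of $r$ by an exponential factor. The product $\prod_i f(X_i)$ does not involve $q$ and comes out of the mixture. If this product grows exponentially, the integrated likelihood ratio of $A$ must decay exponentially. Thus the strong law of large numbers (SLLN) is needed for the single function $\log f$, and no uniformity over $A$ has to be established.

In sequential testing such an $f$ is called an e-variable (cf. [15]). The affine choice made in Section 2.2, together with the bound on its logarithm, is the bet by which Shafer and Vovk ([17], Chapter 3) prove the SLLN for bounded variables. It also has the form of the denominator of the EL weights [12]. What is proposed here is its use in place of the numerator estimates described in Section 1.

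2.2. *BLLN for i.i.d. sampling.* Write $\mathcal P$ for the probability densities on $\mathbb R$, with the weak topology of the corresponding measures. As Bayes' formula presupposes, $q(x)$ is taken jointly measurable in $(q,x)$. Let $\Pi$ be a Borel probability measure on $\mathcal P$ and let $\Phi\subseteq\mathcal P$ be a Borel set. For Borel $A\subseteq\mathcal P$, the posterior probability is

$$
\Pi_n(A\,|\,X_1^n)=\frac{Z_n(A\cap\Phi)}{Z_n(\Phi)},\qquad 
Z_n(A)\triangleq\int_A\prod_{i=1}^n\frac{q(X_i)}{r(X_i)}\,\Pi(dq).
$$

Following [8], put $L(q\,\|\,r)\triangleq-\mathrm E\log q(X)$, $L(A\,\|\,r)\triangleq\inf_{q\in A}L(q\,\|\,r)$ and

$$
B_\varepsilon(q,r)\triangleq\{q'\in\mathcal P: L(q'\,\|\,r)-L(q\,\|\,r)<\varepsilon\}.
$$

An $L$-projection of $r$ on $A$ is a member of $A$ at which the infimum is attained. We also use the Kullback–Leibler divergence $K(q)\triangleq\mathrm E\log[r(X)/q(X)]$ and its infimum $K(A)$ over $A$. Recall Pinsker's inequality, $(\int|q-r|)^2\le2K(q)$.

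By the definition of the weak topology, the complement of a neighborhood of $p\in\mathcal P$ is covered by finitely many half-spaces

$$
H=\Big\{q:\int gq\le a\Big\},\qquad g:\mathbb R\to[0,1]\text{ continuous},\quad 0\le a<\int gp. \tag{2.1}
$$

(Rescale the functions that define a basic neighborhood to take values in $[0,1]$, and use both $g$ and $1-g$.)

Call a Borel function $f\ge0$ a *multiplier for* $A$ if $\int fq\le1$ for all $q\in A$ and $\log f(X)$ is integrable. Part (a) of the following lemma goes back to Freedman [5] and Schwartz [16].

LEMMA 2.1. *Let $A\subseteq\mathcal P$ be Borel and let $c\in\mathbb R$.*

(a) *If $\Pi(A\cap\{K<c\})>0$, then $e^{nc}Z_n(A)\to\infty$ a.s.*

(b) *If $A$ has a multiplier $f$ with $\mathrm E\log f(X)>c$, then $e^{nc}Z_n(A)\to0$ a.s.*

PROOF. (a) If $K(q)<c$, the SLLN gives $e^{nc}\prod_{i\le n}q(X_i)/r(X_i)\to\infty$ a.s. By Fubini's theorem, almost surely this holds for $\Pi$-almost every such $q$. Apply Fatou's lemma.

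(b) Put $M_n\triangleq Z_n(A)\prod_{i\le n}f(X_i)$. By independence,

$$
\mathrm EM_n\le\int_A\Big(\int fq\Big)^n\,\Pi(dq)\le1. \tag{2.2}
$$

So $\sum_nM_n/n^2$ has finite mean, and $M_n/n^2\to0$ a.s. By the SLLN, $\prod_{i\le n}f(X_i)\ge n^2e^{nc}$ for all large $n$, a.s., and then $e^{nc}Z_n(A)\le M_n/n^2$. □

The next statement is Theorem 2.2 of [8].

THEOREM 2.1 (BLLN). *Suppose that $\Phi\subseteq\mathcal P$ is weakly open, that* (1) *$\Pi(B_\varepsilon(q,r))>0$ for all $q\in\Phi$ and $\varepsilon>0$, and that* (2) *$L(\Phi\,\|\,r)<\infty$. If $\hat q_1,\ldots,\hat q_\kappa$, $1\le\kappa<\infty$, are the $L$-projections of $r$ on $\Phi$, and $U$ is a union of weak balls of positive radius centered at them, then*

$$
\Pi_n(U\,|\,X_1^n)\to1\qquad a.s.
$$

PROOF. Let $\hat q$ be an $L$-projection. The value $L(\hat q\,\|\,r)$ is finite: (2) excludes $+\infty$, and (1) excludes $-\infty$, for which $B_\varepsilon(\hat q,r)$ would be empty. As $\Phi$ is open, it contains $(1-t)\hat q+tr$ for some $t\in(0,1)$. By minimality of $\hat q$ and concavity of the logarithm,

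$$
0\ge\mathrm E\log\Big(1-t+t\,\frac{r(X)}{\hat q(X)}\Big)\ge tK(\hat q).
$$

Hence $\hat q=r$ and $B_\varepsilon(\hat q,r)=\{K<\varepsilon\}$. For small $\varepsilon$ this set lies in $\Phi$, by Pinsker's inequality. So (1) and Lemma 2.1(a) give $e^{nc}Z_n(\Phi)\to\infty$ a.s., for every $c>0$.

Cover the complement of $U$ by finitely many half-spaces (2.1) with $p=r$, and let $H$ be one of them. Put

$$
\delta\triangleq\int gr-a\in(0,1],\qquad f\triangleq1+\frac\delta2\,(g-a).
$$

Then $f$ is a multiplier for $H$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we have $\mathrm E\log f(X)\ge\delta^2/2-\delta^2/4=\delta^2/4$. Lemma 2.1(b) with $c=\delta^2/8$ now gives

$$
\Pi_n(H\,|\,X_1^n)\le\frac{e^{nc}Z_n(H)}{e^{nc}Z_n(\Phi)}\to0\qquad\text{a.s.}
$$

Summing over the half-spaces completes the proof. □

2.3. *BLLN for unions of convex models.* A misspecified model that contains an $L$-projection cannot be open, so it is of interest to drop openness. For this purpose the conditions of Theorem 2.1 are written as

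$$
\Pi(\Phi)=1,\qquad K(\Phi)<\infty,\qquad \Pi(K<c)>0\quad\text{for all }c>K(\Phi), \tag{2.3}
$$

and $L$-projections are understood as minimizers of $K$. When $L(r\,\|\,r)$ is finite, $L(\cdot\,\|\,r)$ and $K$ differ by a constant, and for a prior carried by $\Phi$ this is only a change of notation. Under (2.3), Lemma 2.1 shows that

$$
\Pi_n(A\,|\,X_1^n)\to0\ \text{ a.s., if $A$ has a multiplier $f$ with }\mathrm E\log f(X)>K(\Phi). \tag{2.4}
$$

Results of the following kind for convex models are found in [9] and [14]. The first step of the proof is the known first-order condition for a projection (cf. [9, 11] and, in full generality, [10]).

THEOREM 2.2. *Assume (2.3). Let $\Phi$ be a finite union of convex Borel sets $\Phi_k$, on each of which $K$ attains a finite minimum, at $\hat q_k$. Suppose that every $\hat q_k$ with $K(\hat q_k)=K(\Phi)$ vanishes a.e. on $\{r=0\}$, and let $U$ be a weakly open set containing all these $\hat q_k$. Then $\Pi_n(U\,|\,X_1^n)\to1$ a.s.*

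PROOF. Fix $k$. Put $w\triangleq r/\hat q_k$ on $\{r>0\}$ and $w\triangleq0$ elsewhere. For $q\in\Phi_k$ and $0<t\le1/2$, minimality gives

$$
\mathrm E\Big[\frac1t\log\Big(1-t+t\,\frac{q(X)}{\hat q_k(X)}\Big)\Big]\le0 .
$$

The integrand is at least $-2$, so Fatou's lemma, as $t\downarrow0$, yields $\int wq\le1$. Thus $w$ is a multiplier for $\Phi_k$, and $\mathrm E\log w(X)=K(\hat q_k)$. If $K(\hat q_k)>K(\Phi)$, then (2.4) applies to all of $\Phi_k$.

Otherwise, cover the complement of $U$ by finitely many half-spaces (2.1) with $p=\hat q_k$. For one such $H$ and $t>0$, the function $f_t\triangleq(w+tg)/(1+ta)$ is a multiplier for $\Phi_k\cap H$, and

$$
\mathrm E\log f_t(X)-K(\Phi)=\mathrm E\log\Big(1+t\,\frac{g(X)}{w(X)}\Big)-\log(1+ta).
$$

By the support assumption, $\mathrm E[g(X)/w(X)]=\int g\hat q_k$. By dominated convergence, the right-hand side divided by $t$ therefore tends to $\int g\hat q_k-a>0$ as $t\downarrow0$. So (2.4) applies to $\Phi_k\cap H$. Sum over $H$ and $k$. □

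2.4. *BST and BLLN for a general $\Phi$.* Let $\mathcal M$ be the compact metrizable space of probability measures on $[-\infty,\infty]$, with the weak topology. It induces the given topology on $\mathcal P$. Bars denote closure in $\mathcal M$, and $K(m)$ denotes the relative entropy of $r$ with respect to $m\in\mathcal M$. The Donsker–Varadhan formula ([4], Lemma 6.2.13) states that

$$
K(m)=\sup_f\Big\{\mathrm E\log f(X)-\log\int f\,dm\Big\}, \tag{2.5}
$$

where $f$ ranges over the continuous functions from $[-\infty,\infty]$ to $(0,\infty)$. In particular, $K$ is lower semicontinuous. Write $K_\Pi(Q)$ for the $\Pi$-essential infimum of $K$ on $Q$.

Formula (2.5) supplies multipliers locally, and the usual covering argument for large deviations upper bounds (cf. [4], Section 4.5) combines them. For a posterior large deviations principle under Dirichlet priors see [6], and for related uses of (2.5) in sequential testing see [3] and [13].

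THEOREM 2.3 (Corrected BST). *For every Borel set $Q\subseteq\mathcal P$, almost surely,*

$$
-K_\Pi(Q)\le\liminf_{n\to\infty}\frac1n\log Z_n(Q)\le\limsup_{n\to\infty}\frac1n\log Z_n(Q)\le-K(\bar Q).
$$

*Hence, if $Q\subseteq\Phi$ and $K_\Pi(A)=K(\bar A)<\infty$ for $A=Q$ and $A=\Phi$, then*

$$
\frac1n\log\Pi_n(Q\,|\,X_1^n)\to-\{K(Q)-K(\Phi)\}\qquad a.s.
$$

PROOF. The lower bound is Lemma 2.1(a). Let $c<K(\bar Q)$. For each $m\in\bar Q$, (2.5) and a rescaling give a continuous $f>0$ with $\int f\,dm<1$ and $\mathrm E\log f(X)>c$. Finitely many of the open sets $\{m':\int f\,dm'<1\}$ cover $\bar Q$. Lemma 2.1(b) applies to the intersection of $Q$ with each of them, so $e^{nc}Z_n(Q)\to0$ a.s. Let $c$ increase to $K(\bar Q)$ along a sequence. The last assertion follows because $K(\bar A)\le K(A)\le K_\Pi(A)$. □

COROLLARY 2.1. *Assume (2.3), and suppose that every $m\in\bar\Phi$ with $K(m)\le K(\Phi)$ belongs to $\Phi$. Then $\Pi_n(U\,|\,X_1^n)\to1$ a.s. for every weakly open $U$ containing the $L$-projections of $r$ on $\Phi$.*

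PROOF. Put $Q\triangleq\Phi\setminus U$. A point of $\bar Q$ with $K\le K(\Phi)$ would be an $L$-projection, and so would lie in $U$, which is open in $\mathcal P$ and disjoint from $Q$. This is impossible. By compactness and lower semicontinuity, $K(\bar Q)>K(\Phi)=K_\Pi(\Phi)$. Apply the bounds of Theorem 2.3 to $Q$ and $\Phi$. □

The corollary covers every weakly compact $\Phi$. It also applies to the estimating equations of EL.

EXAMPLE 2.1. Let $r$ be carried by a compact interval $S$, let $\Theta\subset\mathbb R^d$ be compact and let $u:S\times\Theta\to\mathbb R^J$ be continuous. Let $\Phi(\theta)$ be the set of densities on $S$ with $\int u(\cdot;\theta)q=0$, and let $\Phi=\bigcup_\theta\Phi(\theta)$. Suppose that each $\Phi(\theta)$ contains a density of the EL form $q_\theta=r/f_\theta$, where $f_\theta=1-\lambda_\theta\cdot u(\cdot;\theta)>0$ on $S$.

By compactness of $\Theta$ and uniform continuity of $u$, any $m\in\bar\Phi$ is carried by $S$ and satisfies $\int u(\cdot;\theta)\,dm=0$ for some $\theta$. Then $f_\theta m$ is a probability measure, and $K(m)=K(q_\theta)+K(f_\theta m)$. So $K(m)\le K(\Phi)$ forces $f_\theta m=r$, that is, $m=q_\theta\in\Phi$. Under (2.3), the posterior therefore concentrates on the $L$-projections, whether or not $r\in\Phi$.

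2.5. *Unattained projections.* The BST of [8] (Theorem 2.1 there) asserts the limit in Theorem 2.3 for all open $Q\subset\Phi$ with $L(Q\,\|\,r)<\infty$, under conditions on prior mass alone. If the infimum over $Q$ is attained, then $r\in Q$, the asserted limit is zero, and the assertion follows from Theorem 2.1. If it is not attained, the assertion can fail.

The same example shows that projections in Theorem 2.1 cannot be taken to mean limits of minimizing sequences, or boundary points at which $L$ equals its infimum over $\Phi$. The oscillating densities are adapted from Barron, Schervish and Wasserman [1]. In both examples below $r$ is uniform on $[0,1]$, so that $L(\cdot\,\|\,r)=K$.

EXAMPLE 2.2. For $j\ge1$, cut $[0,1]$ into $j$ equal cells. Let $\mathcal F_j$ consist of the $2^j$ densities that, in each cell, equal $2$ on the left or the right half and $0$ on the other. Each has $K=\infty$ and lies within Lévy distance $1/j$ of $r$. Since $\{K>1\}$ is open, each member of $\mathcal F_j$ is the center of an open Lévy ball of radius at most $1/j$ whose closure in $\mathcal P$ lies in $\{K>1\}$. Let $Q$ be the union of all these balls. Its closure in $\mathcal P$ lies in $\{K>1\}\cup\{r\}$. Also $1\le K(Q)<\infty$, because $Q$ contains mixtures that give positive weight to $r$.

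The function $s(q)\triangleq\int_0^{1/2}q$ is continuous on $\mathcal P$, so $\Phi\triangleq Q\cup\{s>3/4\}$ is open. Spread prior mass $1/(4j^2)$ evenly over $\mathcal F_j$, for each $j$. Distribute the remaining mass, with positive weights, over a countable dense subset of $\Phi$ that includes minimizing sequences for $K$ on $Q$ and on $\Phi$. All the prior mass conditions of Theorems 2.1 and 2.2 of [8] then hold.

Let $\hat q$ equal $3/2$ on $[0,1/2]$ and $1/2$ on $(1/2,1]$. If $s(q)\ge3/4$, then $Y\triangleq q(X)/\hat q(X)$ satisfies $\mathrm EY\le\frac23s(q)+2(1-s(q))\le1$. Hence

$$
K(q)-K(\hat q)\ge2\,\mathrm E(1-\sqrt Y)\ge\mathrm E(1-\sqrt Y)^2\ge\frac23\int_0^1\big(\sqrt q-\sqrt{\hat q}\big)^2. \tag{2.6}
$$

Taking two-step densities with $s\downarrow3/4$, we find $K(\Phi)=K(\hat q)=\frac12\log\frac43<1$. By (2.6), every minimizing sequence in $\Phi$ converges to $\hat q$ in total variation. Moreover, $\hat q$ is the only point of the closure of $\Phi$ in $\mathcal P$ at which $K=K(\Phi)$.

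Now take $j=n^4$. Two of $X_1,\ldots,X_n$ share a cell with probability at most $n^{-2}$, so almost surely this happens for only finitely many $n$. When it does not happen, a fraction $2^{-n}$ of $\mathcal F_j$ has likelihood $2^n$. Thus $Z_n(\Phi)\ge1/(4n^8)$ for all large $n$, a.s.

On the other hand, let $f$ equal $3/4$ on $[0,1/2]$ and $3/2$ elsewhere. It is a multiplier for $V\triangleq\{s>2/3\}$, with $\mathrm E\log f(X)=\frac12\log\frac98>0$. By Lemma 2.1(b), $Z_n(V)$ decays exponentially. Since $V\supseteq\Phi\setminus Q$,

$$
\Pi_n(V\,|\,X_1^n)\to0\quad\text{and}\quad\Pi_n(Q\,|\,X_1^n)\to1\qquad\text{a.s.}
$$

So the posterior leaves the neighborhood $V$ of $\hat q$. It concentrates on $Q$, for which the BST of [8] predicts exponential decay at the rate $K(Q)-K(\Phi)>0$.

Nor can projections be defined as minimizers over the closure of $\Phi$.

EXAMPLE 2.3. Let $C\subset[0,1]$ be closed, nowhere dense and of Lebesgue measure $1/2$. The model $\Phi\triangleq\{q:\int_Cq<1/4\}$ is open by the portmanteau theorem. It is dense in $\mathcal P$, since it contains every density that vanishes on $C$. The minimizer of $K$ over its closure is therefore $r$.

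By the computation in (2.6), the minimum of $K$ over the convex set $\{q:\int_Cq\le1/4\}$ equals $K(\Phi)$. It is attained at the density equal to $1/2$ on $C$ and $3/2$ on $[0,1]\setminus C$. Under (2.3), Theorem 2.2 applied to this convex set shows that the posterior concentrates at that density, and not at $r$.

## REFERENCES

[1] BARRON, A., SCHERVISH, M. J. and WASSERMAN, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* **27** 536–561.

[2] CHOI, T. and RAMAMOORTHI, R. V. (2008). Remarks on consistency of posterior distributions. In *Pushing the Limits of Contemporary Statistics: Contributions in Honor of Jayanta K. Ghosh* 170–186. IMS. Available at arXiv:0805.3248.

[3] DEGENNE, R. and SERRÉ, G. (2026). The optimal rates of sequential testing and bandit identification. Available at arXiv:2612.05673.

[4] DEMBO, A. and ZEITOUNI, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

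[5] FREEDMAN, D. A. (1963). On the asymptotic behavior of Bayes' estimates in the discrete case. *Ann. Math. Statist.* **34** 1386–1403.

[6] GANESH, A. and O'CONNELL, N. (2000). A large-deviation principle for Dirichlet posteriors. *Bernoulli* **6** 1021–1034.

[7] GHOSH, J. K. and RAMAMOORTHI, R. V. (2003). *Bayesian Nonparametrics*. Springer, New York.

[8] GRENDÁR, M. and JUDGE, G. (2009). Asymptotic equivalence of empirical likelihood and Bayesian MAP. *Ann. Statist.* **37** 2445–2457. Available at arXiv:0908.3397.

[9] KLEIJN, B. J. K. and VAN DER VAART, A. W. (2006). Misspecification in infinite-dimensional Bayesian statistics. *Ann. Statist.* **34** 837–877.

[10] LARSSON, M., RAMDAS, A. and RUF, J. (2024). The numeraire e-variable and reverse information projection. Available at arXiv:2402.18810.

[11] LI, J. Q. (1999). Estimation of mixture models. Ph.D. thesis, Yale Univ.

[12] OWEN, A. (2001). *Empirical Likelihood*. Chapman & Hall/CRC Press, New York.

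[13] RAM, A. and RAMDAS, A. (2026). Power-one sequential tests for $\mathcal P$ against $\mathcal P^c$. Available at arXiv:2604.03218.

[14] RAMAMOORTHI, R. V., SRIRAM, K. and MARTIN, R. (2015). On posterior concentration in misspecified models. *Bayesian Anal.* **10** 759–789.

[15] RAMDAS, A. and WANG, R. (2024). Hypothesis testing with e-values. Available at arXiv:2410.23614.

[16] SCHWARTZ, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* **4** 10–26.

[17] SHAFER, G. and VOVK, V. (2001). *Probability and Finance: It's Only a Game!* Wiley, New York.

[18] WALKER, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* **32** 2028–2043.
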